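\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[body={16cm,24cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ord}{\mathrm{O}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\av}[1]{\langle#1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\begin{document}
\title[Breaking time for the SP equation]{The short pulse equation:\\
a spectral bound on the time of wave breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the lifespan of solutions of the short pulse (SP) equation
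\[
u_{xt}=u+\tfrac16(u^3)_{xx}
\]
in terms of the spectral function $a(k)$ alone, for initial data in $H^2(\R)$.
Suppose that $a$ has a simple zero of argument $\pi/8+\delta$ and that the rest
of the spectrum has little mass near the circle through this zero. Then the
solution breaks before a time that is polynomial in $1/\delta$ and in the
conserved quantities. The proof rests on a local decay estimate that is uniform
over all data with the same $a$. Two-breather solutions show that a negative
power of $\delta$ is unavoidable, and that a zero of argument exactly $\pi/8$
does not force breaking.
\end{abstract}
\maketitle

\section{Introduction}

An optical pulse that contains only a few oscillations has no meaningful
envelope, so the nonlinear Schr\"odinger equation cannot be expected to describe
it. For such pulses in silica fibers, Sch\"afer and Wayne \cite{SW} derived the
short pulse (SP) equation
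\begin{equation}\label{sp}
u_{xt}=u+\tfrac16(u^3)_{xx}.
\end{equation}
Its solutions may break: the slope becomes infinite in finite time while $u$
stays bounded. The equation is also integrable \cite{SS05}, with the Lax pair
\begin{equation}\label{lax-x}
\Phi_x=-\ii k\begin{pmatrix}1&u_x\\u_x&-1\end{pmatrix}\Phi,\qquad
\Phi_t=\frac{u^2}{2}\Phi_x+
\begin{pmatrix}\frac{\ii}{4k}&-\frac u2\\[1mm]\frac u2&-\frac{\ii}{4k}\end{pmatrix}\Phi .
\end{equation}
One may therefore ask what the spectral function $a(k)$, the reciprocal of the
transmission coefficient, says about whether and when a solution breaks.

A single breather is smooth exactly when the corresponding zero of $a$ makes an
angle less than $\pi/8$ with the real axis \cite{SS06,M07}. Boutet de Monvel,
Shepelsky and Zielinski \cite{BSZ} represented the solution of the Cauchy problem
through a Riemann--Hilbert problem and derived its long-time asymptotics. From
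these they concluded that a zero with $|\Im k/\Re k|\geq\tan\frac\pi8$ forces
wave breaking. Their setting requires rapid decay, no real zeros of $a$, and
finitely many simple zeros with distinct velocities. It gives no estimate of the
breaking time.

Long-time asymptotics were obtained also by Xu \cite{Xu} for solitonless data,
by Yang and Fan \cite{YF} for generic data in a weighted space, and by Okamoto
\cite{O} for small data; see \cite{CLL} for the sine-Gordon equation. The time at
which the soliton asymptotics set in depends on the norming constants and on the
smoothness of the reflection coefficient, so it is not controlled by $a$.
The Riemann--Hilbert approach has recently been extended to half-line and
periodic problems \cite{KS,KST}. Small data give global solutions \cite{PS}.
Liu, Pelinovsky and Sakovich \cite{LPS} bounded the breaking time under a
pointwise steepness condition on the data. We know of no such bound in
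spectral terms.

Here we consider \eqref{sp} with real data $u(x,0)=u_0(x)$, $u_0\in H^2(\R)$.
Let $T^*$ be the supremum of those $T$ for which there is a distributional
solution in $C([0,T];H^2)$. Then $T^*>0$ \cite{SW}. If in addition
$u_0\in\dot H^{-1}$, a finite lifespan means that $\sup_x uu_x\to\infty$ while
$u$ stays bounded \cite[Lemmas 2 and 3]{LPS}. We use the conserved quantities
\[
E_1=\int\Bigl(\sqrt{1+u_x^2}-1\Bigr)\dd x,\qquad
E_2=\int\frac{u_{xx}^2}{(1+u_x^2)^{5/2}}\,\dd x .
\]
Our main result, Theorem \ref{thm:main}, concerns a simple zero
$k_0=\kappa\eul^{\ii(\pi/8+\delta)}$, $\delta>0$. It states that
\[
T^*\leq C\kappa\,M^{21}g^{-4}\delta^{-12},\qquad
M=1+2\kappa E_1+\frac{E_2}{2\kappa}+\bigl|\log|\kappa a'(k_0)|\bigr|,
\]
where $g$ is the relative width of an annulus about $|k|=\kappa$ in which the
rest of the spectrum has small mass. Every quantity here is determined by $a$.
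No weights are needed, and nothing is assumed about the spectrum outside the
annulus. We also show that the lifespan can be as long as $c/\delta$, and that
the criterion of \cite{BSZ} is false on the boundary of its sector
(Theorem \ref{thm:sharp}).

The proof uses no Riemann--Hilbert problem. The logarithms of the norms of the
Jost solutions are monotone in space and in time, and subharmonic in $k$.
Together these facts give a local decay estimate for large data. Several
ingredients have precedents. Local smoothing was derived from $k$-dependent
conservation laws in \cite{KV,HKV}, and $\log|a|$ was represented by a measure
for rough data in \cite{KT}. The passage from time averages to a reflectionless
property is in the spirit of Kotani theory \cite{K}. Removing a soliton by a
B\"acklund transformation is a standard device, see e.g.\ \cite{MP}.

Section \ref{sec:2} introduces the eigenfunctions and the spectral measure.
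Section \ref{sec:3} proves local decay (Theorem \ref{thm:decay}).
Section \ref{sec:4} explains how to add or remove a breather, and
Section \ref{sec:5} contains the results on wave breaking. The letters $C,c$
denote positive constants, which are absolute unless stated otherwise.

\section{Lax pair and eigenfunctions}\label{sec:2}

\subsection{The arc length variable}
We first pass to the sine-Gordon form of \eqref{sp}, as in \cite{SS05,PS}.
Let $u\in C([0,T];H^2)$ solve \eqref{sp}. Then $w=u_x$ is continuous, lies in
$H^1_{\rm loc}$ as a function of $(x,t)$, and satisfies
$w_t-\frac12u^2w_x=u(1+w^2)$. The flow $x(y,t)$ of $x_t=-u^2/2$ is a $C^1$
diffeomorphism. Along it, $\theta=\arctan w$ satisfies $\theta_t=u$, and both
$x_y$ and $\cos\theta$ have the logarithmic time derivative $-uw$. We take for
$y$ the arc length on the graph of $u_0$. Then $x_y=\cos\theta$ at all times,
and in the variables $(y,t)$
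\begin{equation}\label{sg}
\theta_t=u,\qquad u_y=\sin\theta,\qquad\text{with }|\theta|<\pi/2 .
\end{equation}
Conversely, a smooth decaying solution of \eqref{sg} with $|\theta|<\pi/2$
gives a solution of \eqref{sp} through $x=y+\int_y^\infty(1-\cos\theta)\dd y'$.

We shall need solutions without the restriction on $|\theta|$. A pair
$(\theta,u)$ of continuous real functions on $\R\times[0,T]$ is called
\emph{admissible} if $\theta_t=u$, $u_y=\sin\theta$,
$\theta(\cdot,0)\in H^1$, $u$ is bounded, and $u(y,t)\to0$ as $|y|\to\infty$
for each $t$. The pairs obtained above are admissible. For an admissible pair,
integration of $(1-\cos\theta)_t=(u^2/2)_y$ gives
\[
\int_y^\infty(1-\cos\theta(y',t))\dd y'+\frac12\int_0^tu(y,t')^2\dd t'
=\int_y^\infty(1-\cos\theta(y',0))\dd y' .
\]
Also $(\theta_y^2)_t=-2(\cos\theta)_y$. Hence $E_1=\int(1-\cos\theta)\dd y$ and
$E_2=\int\theta_y^2\dd y$ are conserved, $\int_0^Tu^2\dd t\leq2E_1$ for every
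$y$, and
\begin{equation}\label{holder}
|\theta(y,t)-\theta(y',t')|\leq\sqrt{E_2|y-y'|}+\sqrt{2E_1|t-t'|}.
\end{equation}

The symmetry $u\mapsto2\kappa u(x/2\kappa,2\kappa t)$ multiplies $E_1$ by
$2\kappa$ and divides $E_2$, $k$ and $T^*$ by $2\kappa$. We may thus assume that
the circle of interest is $|k|=\kappa=\frac12$. We use the spectral parameter
$z=k/\kappa$ and write $\nu=\Im z$. With the Pauli matrices $\sigma_j$, the
pair \eqref{lax-x} becomes
\begin{equation}\label{lax}
\Phi_y=-\frac{\ii z}{2}(\cos\theta\,\sigma_3+\sin\theta\,\sigma_1)\Phi,\qquad
\Phi_t=\Bigl(\frac{\ii}{2z}\sigma_3-\frac{\ii u}{2}\sigma_2\Bigr)\Phi .
\end{equation}
It is compatible for every admissible pair.

\subsection{Jost solutions}
Put $\Theta=\frac\ii2(zy-t/z)$.

\begin{lem}\label{lem:jost}
For $\nu>0$ there are unique solutions $\Phi_\pm$ of \eqref{lax} such that
$\eul^{\Theta}\Phi_-\to(1,0)^T$ as $y\to-\infty$ and
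$\eul^{-\Theta}\Phi_+\to(0,1)^T$ as $y\to+\infty$. They are holomorphic in $z$.
The function $a(z)=\det(\Phi_-,\Phi_+)$ is independent of $(y,t)$, and at the
opposite ends the two limits are $(a,0)^T$ and $(0,a)^T$.
\end{lem}

\begin{proof}
At $t=0$, the vector $(p,q)^T=\eul^{\ii zy/2}\Phi$ satisfies
\[
p'=v_1p+v_2q,\qquad q'=\ii zq+v_2p-v_1q,
\]
where $v_1=\frac{\ii z}2(1-\cos\theta)\in L^1\cap L^\infty$ and
$v_2=-\frac{\ii z}2\sin\theta\in L^2$. Integrate on $(-\infty,-R]$ or on
$[R,\infty)$, with the data $(1,0)$ at the left end. For large $R$ the integral
equations are contractive for $p\in L^\infty$, $q\in L^2\cap L^\infty$, locally
uniformly in $z$. At the infinite end $q\to0$ and $p$ has a nonzero limit.

The first half-line yields $\Phi_-$, and $\Phi_+$ is constructed symmetrically.
The second half-line yields a solution that forms a basis with $\Phi_+$.
Therefore $\eul^{\Theta}\Phi_-$ tends at $+\infty$ to a multiple of $(1,0)^T$,
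which the Wronskian identifies. The other end is treated in the same way, and
uniqueness follows from these bases. Finally, extend $\Phi_\pm$ to $t>0$ by the
second equation of \eqref{lax}. The limits persist because
$\int_0^T|u|\dd t\to0$ as $|y|\to\infty$.
\end{proof}

This is the function $a$ of \cite{BSZ}, written in the variable $z$. It satisfies
$a(-\bar z)=\overline{a(z)}$. For $\Phi\neq0$ let
$n(\Phi)=|\Phi|^{-2}(\Phi^*\sigma_j\Phi)_{j=1}^3$, a unit vector in $\R^3$, and
let $\ve(\theta)=(\sin\theta,0,\cos\theta)$. By \eqref{lax},
\begin{equation}\label{growth}
\partial_y\log|\Phi|^2=\nu\,n(\Phi)\cdot\ve(\theta),\qquad
\partial_t\log|\Phi|^2=\frac{\nu}{|z|^2}\,n(\Phi)\cdot\ve(0).
\end{equation}
Define
\[
N_\pm=\mp n(\Phi_\pm),\qquad H_\pm=-\log|\eul^{\mp\Theta}\Phi_\pm|^2,\qquad
\ell(z)=-\log|a(z)|^2 .
\]
Then \eqref{growth} gives a conservation law whose density and flux both have a
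sign:
\begin{equation}\label{mono}
\partial_yH_\pm=\mp\frac\nu2|N_\pm-\ve(\theta)|^2,\qquad
\partial_tH_\pm=\mp\frac{\nu}{2|z|^2}|N_\pm-\ve(0)|^2 .
\end{equation}
By Lemma \ref{lem:jost}, $H_-$ increases in $y$ from $0$ to $\ell$, and $H_+$
decreases from $\ell$ to $0$. In particular $0\leq H_\pm\leq\ell$ and
$|a|\leq1$. Where $a(z)\neq0$ we set
\[
D=\log\frac{|\Phi_-|^2|\Phi_+|^2}{|a|^2}=\ell-H_--H_+ .
\]
This function is subharmonic in $z$. Since
$|a|^2=\frac12|\Phi_-|^2|\Phi_+|^2(1+N_-\cdot N_+)$, we have
\begin{equation}\label{D}
0\leq D\leq\ell,\qquad 1-\eul^{-D}=\tfrac14|N_--N_+|^2,\qquad
|\partial_yD|\leq2\nu .
\end{equation}

\subsection{The spectral measure}

\begin{lem}[trace formulas]\label{lem:trace}
We have
\[
\lim_{\nu\to0}\nu^{-1}\ell(\ii\nu)=E_1,\qquad
\lim_{\nu\to\infty}\nu\,\ell(\ii\nu)=E_2/2 .
\]
Moreover, $N_\pm(\ii\nu)\to\ve(\theta)$ as $\nu\to\infty$.
\end{lem}

\begin{proof}
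For $z=\ii\nu$ the Jost solutions are real. Thus $N_-=\ve(\phi)$, where
$\phi(-\infty)=0$ and $\phi_y=\nu\sin\omega$ with $\omega=\theta-\phi$. By
\eqref{mono}, $\ell(\ii\nu)=\nu\int(1-\cos\omega)\dd y$.

Squaring $\omega_y+\nu\sin\omega=\theta_y$ and integrating gives
\[
\int_{-\infty}^y(\omega_y^2+\nu^2\sin^2\omega)\dd y'+2\nu(1-\cos\omega(y))\leq E_2 .
\]
So $\omega\to0$ uniformly as $\nu\to\infty$. The function
$\nu\sin\omega=\theta_y-\omega_y$ then tends to $\theta_y$ in distributions,
and its $L^2$ norm is at most $\|\theta_y\|_2$. It therefore converges in $L^2$,
which proves the second formula. The limit of $N_+$ is found in the same way,
integrating from $+\infty$.

For small $\nu$ we use
\[
\nu^{-1}(1-\cos\phi)_y+\sin^2\phi
=\sin\theta\cos\phi\sin\phi+(1-\cos\theta)\sin^2\phi .
\]
The right side is at most $\frac12\sin^2\phi+2(1-\cos\theta)$. Hence, as
$\nu\to0$, $\phi$ tends to $0$ uniformly and stays bounded in $L^2$. The integral
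of the right side then tends to $0$, so $\|\phi\|_2\to0$. This proves the first
formula.
\end{proof}

The canonical factorization of a bounded holomorphic function
\cite[Ch.~II]{G} gives a positive measure $\sigma$ on the closed upper
half-plane and $c_\infty\geq0$ such that
\[
\ell(z)=c_\infty\nu+\int K(z,\zeta)\,\dd\sigma(\zeta),\qquad
K(z,\zeta)=\frac1{\Im\zeta}\log\frac{|z-\bar\zeta|^2}{|z-\zeta|^2}
\leq\frac{4\nu}{|z-\zeta|^2}.
\]
For real $\zeta$, $K$ is defined by equality in the last bound. Off the real
axis, $\sigma$ consists of an atom of mass $\Im\zeta$ at each zero $\zeta$ of
$a$, counted with multiplicity. For the data considered in \cite{BSZ}, its part
on the real axis is $\frac1{4\pi}\log(1+|r|^2)\,\dd\zeta$, where $r$ is the
reflection coefficient.

Since $\nu K(\ii\nu,\zeta)\to4$ as $\nu\to\infty$, Lemma \ref{lem:trace} and
Fatou's lemma show that $c_\infty=0$ and that the total mass of $\sigma$ is at
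most $E_2/8$. In particular, all zeros satisfy $\Im\zeta\leq E_2/8$.

For $0<g\leq1$ let $m(g)$ be the $\sigma$-measure of the annulus
$\bigl||\zeta|-1\bigr|<g$, and let $\ell_g$ be the part of $\ell$ contributed by
this annulus. If $E\geq E_2$, then
\begin{equation}\label{ell}
\ell(z)\leq2E/\nu,\qquad\ell_g(z)\leq16m(g)/\nu\qquad\text{for }\nu\geq E/4 .
\end{equation}

\section{Long-time behavior along a ray}\label{sec:3}

Let $(\theta,u)$ be admissible on $[0,T]$ and let $E\geq\max\{1,E_1,E_2\}$.
Radiation and solitons with $|z|=1$ travel along the lines $y+t=X$. We write
\[
\av{F}_X=\frac1T\int_0^TF(X-t,t)\,\dd t,\qquad
\vartheta(X)^2=\av{|\ve(\theta)-\ve(0)|^2}_X=2\av{1-\cos\theta}_X .
\]
Note that $\int\vartheta^2\dd X=2E_1$. Our aim is to bound $\vartheta$
pointwise. For $a(z)\neq0$ put
\[
P_\pm^2=\av{|N_\pm-\ve(0)|^2}_X,\qquad
Q_\pm^2=\av{|N_\pm-\ve(\theta)|^2}_X,\qquad s^2=\frac{2\ell}{\nu T},
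\]
with $P_\pm,Q_\pm,s\geq0$. Integrating \eqref{mono} along the line and using
$0\leq H_\pm\leq\ell$, we get $\bigl||z|^{-2}P_\pm^2-Q_\pm^2\bigr|\leq s^2$.
Together with the triangle inequality, this gives
\begin{equation}\label{PQ}
\bigl||z|^{-1}P_\pm-Q_\pm\bigr|\leq s,\qquad
|P_\pm-Q_\pm|\leq\vartheta\leq P_\pm+Q_\pm .
\end{equation}

\begin{lem}\label{lem:mor}
Let $a(z)\neq0$ and $\gamma=\bigl|1-|z|^{-1}\bigr|\neq0$. For all $X\in\R$ and
$L>0$,
\begin{equation}\label{mor}
\av{D}_X\leq2\nu L+\frac{4(1+\ell)}{\gamma^2}
\Bigl(\frac{\ell}{\nu T}+\frac EL\Bigr).
\end{equation}
\end{lem}

\begin{proof}
Choose $X'\in[X,X+L]$ with $\vartheta(X')^2\leq2E/L$. On this line \eqref{PQ}
gives $\gamma P_\pm\leq s+\vartheta$. By \eqref{D},
\[
\av{1-\eul^{-D}}_{X'}\leq\tfrac14(P_-+P_+)^2
\leq\frac4{\gamma^2}\Bigl(\frac{\ell}{\nu T}+\frac EL\Bigr).
\]
Now use $D\leq(1+D)(1-\eul^{-D})\leq(1+\ell)(1-\eul^{-D})$, and return from
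$X'$ to $X$ by means of $|\partial_yD|\leq2\nu$.
\end{proof}

The bound \eqref{mor} is not small at a general point $z$. However, for large
$L$ and $T$ it is small close to the real axis, and it is a small fraction of
$\ell$ close to the zeros of $a$. The maximum principle carries this information
to the interior.

\begin{prop}\label{prop:D}
Let $0<g\leq1$ and suppose that $\eta=\bigl(36^2E/(g^4T)\bigr)^{1/3}\leq1$. Then
\[
\av{D(z)}_X\leq16m(g)/\nu+12\eta\qquad\text{for }\nu\geq E,\ X\in\R .
\]
\end{prop}

\begin{proof}
Put $L=36E/(\eta g^2)$ and $S=\eta g^2T/36$, so that $L=\eta S$. We claim that
\begin{equation}\label{both}
\av{D}_X-\ell_g\leq2\nu L+2\eta(1+\ell)\qquad\text{whenever }\ell(z)\leq S\nu .
\end{equation}
If $\bigl||z|-1\bigr|\geq g/2$, then $\gamma\geq g/3$ and \eqref{both} follows
from \eqref{mor}. Otherwise $z$ is at distance at least $g/2$ from the
complement of the annulus. In that case
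$D-\ell_g\leq\ell-\ell_g\leq2\nu E/g^2\leq2\nu L$.

Consider the open set $\Omega=\{z:\nu>\eta/L,\ \ell(z)<S\nu\}$, whose closure
contains no zero of $a$. The function
\[
F=\av{D}_X-\ell_g-4\eta(1+\ell)
\]
is subharmonic in $\Omega$ and continuous on its closure. It is bounded above,
because $F\leq\ell\leq\max\{SE/4,8\}$ by \eqref{ell}. At a finite boundary point
either $\nu L=\eta$, or $\nu L=\eta S\nu=\eta\ell$. In both cases
$\nu L\leq\eta(1+\ell)$, so $F\leq0$ by \eqref{both}. For a subharmonic function
that is bounded above on an open subset of a half-plane, the point at infinity
can be ignored in the maximum principle \cite[Theorem 3.6.9]{R}. Thus $F\leq0$
in $\Omega$.

For $\nu\geq E$ we have $\ell\leq2<S\nu$ and $\nu>\eta/L$. Such points belong to
$\Omega$, and \eqref{ell} completes the proof.
\end{proof}

\begin{thm}[local decay]\label{thm:decay}
Let $(\theta,u)$ be admissible on $[0,T]$ and let $E\geq\max\{1,E_1,E_2\}$.
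Then, for all $X\in\R$ and $0<g\leq1$,
\begin{equation}\label{decay}
\frac1T\int_0^T\bigl(1-\cos\theta(X-t,t)\bigr)\dd t
\leq C\Bigl(E\,m(g)+\frac{E^{9/4}}{g\,T^{1/4}}\Bigr).
\end{equation}
\end{thm}

\begin{proof}
We may assume $\eta\leq1$, since otherwise the claim is trivial. Write $m=m(g)$.
Let $G(z)$ be the projection onto $\Phi_-$ along $\Phi_+$. It is holomorphic for
$\nu>E/8$, and $\|G\|^2=\eul^D$. A rank one projection satisfies
$\|G-G^*\|^2=\|G\|^2-1$. For $\nu\geq E$ we have $D\leq2$, and so
$\|G-G^*\|^2\leq4D$.

Since $G^*$ is antiholomorphic, it does not contribute to Cauchy's formula for
the derivative:
\[
G'(\ii\nu)=\frac1{2\pi\ii}\oint_{|\zeta-\ii\nu|=\nu/2}
\frac{G(\zeta)-G(\zeta)^*}{(\zeta-\ii\nu)^2}\,\dd\zeta,\qquad\nu\geq2E .
\]
On this circle, Proposition \ref{prop:D} and \eqref{ell} give
\[
\av{D}_X\leq C\min\{E/\nu,\ m/\nu+\eta\}
\leq C\bigl(m/\nu+\eta^{3/4}(E/\nu)^{1/4}\bigr).
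\]
By Lemma \ref{lem:trace}, $G(\ii\nu)$ tends as $\nu\to\infty$ to the orthogonal
projection $G_\infty$ onto the line $\{n(\Phi)=\ve(\theta)\}$. Furthermore,
\[
\tfrac12|N_--\ve(\theta)|\,|\Phi_-|=|(I-G_\infty)\Phi_-|
=|(G-G_\infty)\Phi_-| .
\]
Minkowski's inequality now yields, at $z=2\ii E$,
\[
Q_-\leq2\int_{2E}^\infty\av{\|G'(\ii\nu)\|^2}_X^{1/2}\dd\nu
\leq C\bigl(\sqrt{m/E}+\eta^{3/8}\bigr).
\]
At the same point $s^2\leq1/(ET)$, and \eqref{PQ} gives
$\vartheta\leq(1+2E)Q_-+2Es$. Hence
$\vartheta^2\leq C(Em+E^2\eta^{3/4}+E/T)$. Since $E/T\leq\eta^3$, this
is \eqref{decay}.
\end{proof}

\begin{rem}
By scaling, the theorem applies to every negative velocity $-1/(4\kappa^2)$. It
allows real zeros, multiple zeros and infinitely many zeros, and it does not
require $|\theta|<\pi/2$. The conclusion is only a time average, and the rate is
slower than in \cite{BSZ,Xu,YF}. In exchange, the bound is the same for all data
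with a given $a$, wherever their radiation and solitons are initially placed.
\end{rem}

\section{Breathers}\label{sec:4}

We recall the classical Darboux transformation \cite{MS} in the form that we
need. From now on vectors are written in the unitary coordinates
$\psi_{1,2}=(\Phi_1\pm\ii\Phi_2)/\sqrt2$. In these, \eqref{lax} reads
$\psi_y=U\psi$, $\psi_t=V\psi$ with
\begin{equation}\label{UV}
U=-\frac{\ii z}2\begin{pmatrix}0&\eul^{\ii\theta}\\\eul^{-\ii\theta}&0\end{pmatrix},
\qquad V=\frac{\ii}{2z}\sigma_1+\frac{\ii u}2\sigma_3 .
\end{equation}
The vector $n$ keeps its previous meaning. Thus $n=\pm\ve(0)$ when $\psi$ is
parallel to $(1,\pm1)^T$, and
\[
\tau(\psi)=\frac{|\psi_1|^2-|\psi_2|^2}{|\psi|^2}=-n_2 .
\]

Let $\psi\neq0$ solve the Lax pair at $z_0=\rho\eul^{\ii\alpha}$, where
$0<\alpha<\pi/2$. Put $w=z/\rho$ and
\begin{gather*}
d=\eul^{\ii\alpha}|\psi_1|^2+\eul^{-\ii\alpha}|\psi_2|^2,\qquad
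\Gamma=\frac{\bar d}{d},\qquad
h=\frac{2\ii\sin2\alpha\;\psi_1\bar\psi_2}{d},\\
W(z)=\begin{pmatrix}1-w^2\Gamma&wh\\-w\bar h&1-w^2\bar\Gamma\end{pmatrix},\qquad
B_{z_0}(z)=\frac{(z-z_0)(z+\bar z_0)}{(z-\bar z_0)(z+z_0)} .
\end{gather*}
Note that $\cos\alpha\,|\psi|^2\leq|d|\leq|\psi|^2$ and $|h|\leq2\sin\alpha$.

\begin{lem}\label{lem:darboux}
Let $(\theta,u)$ be admissible, and define
\begin{equation}\label{back}
\tilde\theta=\theta-4\arctan\bigl(\tau(\psi)\tan\alpha\bigr),\qquad
\tilde u=u+2\rho^{-1}\Re h .
\end{equation}
\begin{enumerate}[\rm(i)]
\item We have $\tilde\theta_t=\tilde u$ and $\tilde u_y=\sin\tilde\theta$.
Multiplication by $W(z)$ maps solutions of the Lax pair of $\theta$ to solutions
of the Lax pair of $\tilde\theta$.
\item The vector $\tilde\psi=(\bar\psi_2/d,\,-\bar\psi_1/\bar d)^T$ solves the
new Lax pair at $z_0$. It satisfies $\tau(\tilde\psi)=-\tau(\psi)$ and
$|\tilde\psi|\geq1/|\psi|$.
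\item Suppose that $n(\psi)\times\ve(\theta)\in L^2(\R)$ at $t=0$. If
$n(\psi)\to\mp\ve(0)$ as $y\to\pm\infty$ for each $t$, then
$(\tilde\theta,\tilde u)$ is admissible and $\tilde a=a/B_{z_0}$. If instead
$n(\psi)\to\pm\ve(0)$, then it is admissible and $\tilde a=aB_{z_0}$.
\end{enumerate}
\end{lem}

\begin{proof}
Direct multiplication gives, for any vector $\chi$,
\begin{equation}\label{rank}
W(z_0)\chi=2\ii\eul^{\ii\alpha}\sin2\alpha\,\det(\psi,\chi)\,\tilde\psi .
\end{equation}
Each of $U,V,W$ has the symmetries $Y(-z)=\sigma_3Y(z)\sigma_3$ and
$Y(\bar z)=\sigma_2\overline{Y(z)}\sigma_2$. Therefore $\det W$, a monic quartic
in $w$, has the four simple roots $\pm\eul^{\pm\ii\alpha}$. At each root the
kernel of $W$ is spanned by a solution of the Lax pair. It follows that
\[
\tilde U=(W_y+WU)W^{-1},\qquad\tilde V=(W_t+WV)W^{-1}
\]
have no poles at these roots.

Expansion at $z=\infty$ and at $z=0$, where $W=I$, shows that $\tilde U$ and
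$\tilde V$ have the form \eqref{UV}. The expansion at infinity gives
$\eul^{\ii\tilde\theta}=\Gamma^2\eul^{\ii\theta}$ and $\tilde u=\tilde\theta_t$.
The expansion at zero gives $\tilde u=u+2\rho^{-1}\Re h$ and
$\eul^{\ii\tilde\theta}=\eul^{\ii\theta}+2\ii\rho^{-1}h_y$. Since
$\arg d=\arctan(\tau\tan\alpha)$, this proves (i). Then (ii) follows from
\eqref{rank}, taking for $\chi$ a second solution.

For (iii), both $|\tau|$ and $|\partial_yn|$ are bounded by a constant times
$|n\times\ve(\theta)|$. Hence $\tilde\theta(\cdot,0)\in H^1$. At an end where
$n\to\pm\ve(0)$ we have $\Gamma\to1$ and $h\to\pm2\ii\sin\alpha$, so that
$\tilde u\to0$ and
\[
W\to(1-w^2)I\pm2\ii w\sin\alpha\,\sigma_1 .
\]
In the first case of (iii) the new Jost solutions are thus
$W\Phi_\pm/(1-w^2+2\ii w\sin\alpha)$. In the second they are
$W\Phi_\pm/(1-w^2-2\ii w\sin\alpha)$. Taking determinants gives $\tilde a$.
\end{proof}

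If $a(z_0)=0$, the eigenfunction $\psi=\Phi_-(z_0)$ is a multiple of
$\Phi_+(z_0)$. By \eqref{mono} it falls under the first case of (iii), and the
transformation removes a breather. To add a breather to $\theta=0$, one takes
\begin{equation}\label{seed}
\psi_{z_0}=\eul^{-\Theta(z_0)}\binom11+\ii\eul^{\Theta(z_0)}\binom1{-1},\qquad
\tau(\psi_{z_0})=\frac{\sin\bigl((t/\rho-\rho y)\cos\alpha\bigr)}
{\cosh\bigl((t/\rho+\rho y)\sin\alpha\bigr)} .
\end{equation}
By \eqref{back}, this breather has $\max|\theta|=4\alpha$. That is the origin of
the angle $\pi/8$.

\section{Wave breaking}\label{sec:5}

\subsection{Upper bound for the lifespan}
If $|\theta|<\pi/2$, then $a$ has no imaginary zeros. Indeed, for $z=\ii\nu$ we
have $\partial_y(|\Phi_1|^2-|\Phi_2|^2)=\nu\cos\theta\,|\Phi|^2>0$, which rules
out a decaying solution. So for data in $H^2$ the zeros come in pairs
$k_0,-\bar k_0$, and we take $k_0$ in the open first quadrant. Given such a zero,
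let $\kappa=|k_0|$ and let $\sigma$ be the spectral measure in the variable
$z=k/\kappa$. Let $\tilde m(g)$ be the mass of the annulus
$\bigl||\zeta|-1\bigr|<g$ after the atoms of this pair have been deleted.

\begin{thm}[breaking time]\label{thm:main}
For each $\alpha_1<\pi/2$ there are $C,c>0$ with the following property. Let
$u_0\in H^2(\R)$, and let $k_0=\kappa\eul^{\ii\alpha}$ be a simple zero of $a(k)$
with $\alpha=\pi/8+\delta\leq\alpha_1$ and $\delta>0$. Put
\[
M=1+2\kappa E_1+\frac{E_2}{2\kappa}
+\Bigl|\log\Bigl|\kappa\frac{\dd a}{\dd k}(k_0)\Bigr|\Bigr| .
\]
If $0<g\leq1$ and $\tilde m(g)\leq c\,\delta^3M^{-4}$, then
\begin{equation}\label{life}
T^*\leq C\kappa\,M^{21}g^{-4}\delta^{-12}.
\end{equation}
\end{thm}

\begin{proof}
In this proof constants may depend on $\alpha_1$. We normalize $\kappa=\frac12$,
so that $z_0=\eul^{\ii\alpha}$. Suppose that a solution exists on $[0,T]$, with
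$T$ larger than the right side of \eqref{life}. We shall contradict
$|\theta|<\pi/2$.

\smallskip\noindent\emph{Step 1. Removing the breather.}
Apply Lemma \ref{lem:darboux} to the eigenfunction $\psi$ at $z_0$. We obtain an
admissible pair $(\tilde\theta,\tilde u)$ with $\tilde a=a/B_{z_0}$ and
\begin{equation}\label{split}
\theta=\tilde\theta-4\arctan\bigl(\tau(\tilde\psi)\tan\alpha\bigr).
\end{equation}
The spectral mass of this pair in the annulus is $\tilde m(g)$. Since
$|\tilde a|\geq|a|$, Lemma \ref{lem:trace} gives $\tilde E_j\leq E_j\leq M$.
Also $|\tilde a(z_0)|=2\tan\alpha\,|a'(z_0)|\geq c\eul^{-M}$.

\smallskip\noindent\emph{Step 2. Locating the breather.}
Write $\tilde\psi=c_-\tilde\Phi_-+c_+\tilde\Phi_+$ at $z_0$. Both coefficients
are nonzero, because $|\tilde\psi|\geq1/|\psi|\to\infty$ at both ends. Let
$\nu_0=\sin\alpha$. After multiplying $\tilde\psi$ by a constant, we have
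$|c_\pm|=\eul^{\pm\nu_0X_0/2}$ for some $X_0\in\R$.

The inequalities $\tilde H_\pm\geq0$ say that
$|\tilde\Phi_\pm|\leq\eul^{\mp\nu_0(y+t)/2}$. Hence $|\tilde\psi|\leq2$ on the
line $y+t=X_0$. On the other hand,
$|\det(\tilde\psi,\tilde\Phi_\pm)|=|c_\mp\tilde a(z_0)|$ gives
\[
|\tilde\psi|\geq|\tilde a(z_0)|\,\eul^{\nu_0|y+t-X_0|/2}.
\]
For each $t$, the minimum of $|\tilde\psi(\cdot,t)|$ is therefore attained at a
point with $|y+t-X_0|\leq R$, where $R=CM$. By \eqref{growth},
$n(\tilde\psi)\cdot\ve(\tilde\theta)=0$ at that point.

\smallskip\noindent\emph{Step 3. Finding a quiet period.}
Let $\lambda=1+\pi/\cos\alpha$, and let $\varepsilon=c_1\sqrt\delta$ with a small
constant $c_1$ to be fixed in Step 4. Cut the strip $|y+t-X_0|\leq R+\lambda$
into $\lfloor T/\lambda\rfloor$ blocks of duration $\lambda$. Apply
Theorem \ref{thm:decay} to $\tilde\theta$ with $E=M$ and integrate in $X$. On at
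least one block, starting at a time $t_1$ say,
\begin{equation}\label{quiet}
\iint|\ve(\tilde\theta)-\ve(0)|^2\dd y\,\dd t
\leq C\Bigl(M^2\tilde m(g)+\frac{M^{13/4}}{gT^{1/4}}\Bigr)
\leq\frac{\varepsilon^6}{2^{11}M^2}.
\end{equation}
The last inequality holds by our assumptions on $\tilde m(g)$ and $T$, once the
constants in the theorem are chosen in terms of $c_1$.

Let $y_1$ be a minimum point from Step 2 at time $t_1$. The square
$\mathcal R=[y_1-\lambda,y_1]\times[t_1,t_1+\lambda]$ lies in the block. On it
$|\ve(\tilde\theta)-\ve(0)|\leq\varepsilon$. For otherwise, by \eqref{holder},
this quantity would exceed $\varepsilon/2$ on a rectangle in $\mathcal R$ with
sides $\varepsilon^2/(16M)$ and $\varepsilon^2/(32M)$, contradicting
\eqref{quiet}. Thus there is an integer $j$ such that
$\theta_*=\tilde\theta-2\pi j$ satisfies $|\theta_*|\leq2\varepsilon$ on
$\mathcal R$. By \eqref{quiet} again, every square of side $\varepsilon$ in
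$\mathcal R$ contains a point where $|\theta_*|\leq\varepsilon^2$.

\smallskip\noindent\emph{Step 4. The two peaks.}
On $\mathcal R$, the $y$-equation for $\tilde\psi$ differs by
$\ord(\varepsilon)$ from that of the zero solution. The same is true of the
$t$-equation for $\eul^{-\ii\theta_*\sigma_3/2}\tilde\psi$, in which the term
with $\tilde u$ cancels. Use Gronwall's inequality from $(y_1,t_1)$, first
horizontally and then vertically. It gives
\[
n(\tilde\psi)=n(\psi^0)+\ord(\varepsilon)\qquad\text{on }\mathcal R .
\]
Here $\psi^0$ solves \eqref{UV} with $\theta=u=0$ and $z=z_0$. By Step 2 it can
be chosen so that $n(\psi^0)\cdot\ve(0)=0$ at $(y_1,t_1)$. Now
\[
\psi^0(y_1-s,t_1+s)=\exp(\ii s\cos\alpha\,\sigma_1)\,\psi^0(y_1,t_1).
\]
As $s$ runs through $[0,\pi/\cos\alpha]$, the vector $n(\psi^0)$ makes a full turn
along the great circle orthogonal to $\ve(0)$. So it passes through both poles
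$\tau=\pm1$.

Consequently $\mathcal R$ contains two squares of side $\varepsilon$ on which
$n(\tilde\psi)$ is within $C\varepsilon$ of the respective pole. On them
$\pm\tau(\tilde\psi)\geq1-C\varepsilon^2$. Choose in each a point where
$|\theta_*|\leq\varepsilon^2$. By \eqref{split}, the values of $\theta$ at these
two points differ by at least
\[
8\alpha-C\varepsilon^2=\pi+(8-Cc_1^2)\delta .
\]
The constant here does not depend on $c_1$. For small $c_1$ the difference
exceeds $\pi$, which is impossible when $|\theta|<\pi/2$.
\end{proof}

\begin{cor}\label{cor}
Let $u_0\in H^2(\R)$, and let $k_0$ be a simple zero of $a(k)$ with
$\pi/8<\arg k_0<\pi/2$. Assume that $\pm\Re k_0+\ii\Im k_0$ are the only zeros of
modulus $\kappa=|k_0|$ in the open upper half-plane, and that
\[
\liminf_{\nu\downarrow0}\nu\,\bigl|\log|a(\kappa+\ii\nu)|\bigr|=0 .
\]
Then $T^*$ is bounded by a finite number that depends only on the function $a$.
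\end{cor}

\begin{proof}
An atom of $\sigma$ at $1$ would force $\ell(1+\ii\nu)\geq c/\nu$. So there is
none, and by symmetry there is none at $-1$. Hence $\tilde m(g)\to0$ as $g\to0$,
and Theorem \ref{thm:main} applies. By Lemma \ref{lem:trace}, $M$ is determined
by $a$.
\end{proof}

The last hypothesis only excludes exponential vanishing of $a$ at the single
point $\kappa$. In particular, the corollary covers all data considered in
\cite{BSZ} that have a zero in the open sector.

\subsection{The boundary of the sector}
A second, small breather can be tuned so that it lowers every peak of the first.

\begin{thm}[delayed breaking]\label{thm:sharp}
\leavevmode
\begin{enumerate}[\rm(i)]
\item There is a smooth solution of \eqref{sp}, defined for all $t\in\R$ and
exponentially decaying in $x$, for which $a(k)$ has a zero of argument exactly
$\pi/8$. It is a two-breather solution with simple zeros and distinct velocities.
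\item For every small $\delta>0$ there are data satisfying the hypotheses of
Theorem \ref{thm:main} with $\kappa=\frac12$, $g=1$, $\tilde m(1)=0$ and
$M\leq C$, for which $T^*\geq c/\delta$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\alpha\in[\pi/8,\pi/7]$ and let $\beta>0$ be small. Define $\rho\in(5,6)$ by
the resonance condition
\begin{equation}\label{res}
(\rho+\rho^{-1})\cos\beta=6\cos\alpha,
\end{equation}
and put $z_0=\eul^{\ii\alpha}$, $z_1=\rho\eul^{\ii\beta}$. Starting from the zero
solution, apply Lemma \ref{lem:darboux} with the vector $\psi_{z_1}$ of
\eqref{seed}, and let $W_1$ be the corresponding matrix. Then apply the lemma at
$z_0$ with $\psi=W_1(z_0)\psi_{z_0}$. At both steps $n\to\pm\ve(0)$ exponentially
as $y\to\pm\infty$. The result is a smooth, exponentially decaying solution on
$\R^2$, with $a=B_{z_0}B_{z_1}$ and
\begin{equation}\label{two}
-\theta=4\arctan\bigl(\tau(\psi)\tan\alpha\bigr)
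+4\arctan\bigl(\tau(\psi_{z_1})\tan\beta\bigr).
\end{equation}
The two terms are bounded in modulus by $4\alpha$ and $4\beta$. Since
$W_1(z_0)=(1-z_0^2/\rho^2)I+\ord(\beta)$, we have
$\tau(\psi)=\tau(\psi_{z_0})+\ord(\beta)$ uniformly on $\R^2$.

By \eqref{seed}, $|\tau(\psi_{z_0})|=1$ exactly at the points $(-t_j,t_j)$ with
$2t_j\cos\alpha=\pi/2+j\pi$, $j\in\mathbb Z$. There
$\tau(\psi_{z_0})=(-1)^j$. By \eqref{res}, the numerator of $\tau(\psi_{z_1})$ at
such a point is $\sin3(\pi/2+j\pi)=-(-1)^j$.

Take discs of a small fixed radius about these points. On each disc the two
terms in \eqref{two} have opposite signs. The first has modulus at least $c$, and
the second has modulus at least $c\beta\eul^{-7\beta|t|}$. Outside the discs
$|\tau(\psi_{z_0})|\leq1-c$, so that $|\theta|\leq4\alpha-c+C\beta$. Hence, for
all sufficiently small $\beta$,
\begin{equation}\label{lower}
|\theta(y,t)|\leq4\alpha-c\beta\eul^{-7\beta|t|}\qquad\text{on }\R^2 .
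\end{equation}

For $\alpha=\pi/8$, \eqref{lower} keeps $|\theta|$ away from $\pi/2$ on every
bounded time interval. This proves (i). For $\alpha=\pi/8+\delta$, take
$\beta=C_1\delta$ with $cC_1\eul^{-7}>4$. Then $\sup|\theta|<\pi/2$ for
$|t|\leq1/\beta$, and so $T^*\geq1/(C_1\delta)$. Finally, $\tilde m(1)=0$ because
$\rho>5$, and the bound on $M$ follows from $a=B_{z_0}B_{z_1}$ and
Lemma \ref{lem:trace}.
\end{proof}

\begin{rem}
The solution in (i) meets all the assumptions of \cite{BSZ}. So the sufficient
condition for wave breaking stated at the end of Section 5 of that paper must be
read with a strict inequality.
\end{rem}

\begin{rem}
Two questions remain open. First, for bounded $M$ and fixed $g$, our results
place the longest possible lifespan between $c\delta^{-1}$ and $C\delta^{-12}$.
We do not determine the exact exponent. Second, Theorem \ref{thm:main} does not
cover a multiple zero, or a zero that shares its circle with further spectral
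mass that is not small. Multiple zeros and equal velocities are excluded in
\cite{BSZ} as well.
\end{rem}

\end{document}
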